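\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{con}[thm]{Construction}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\DSp}{\mathscr{S}\!p}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\lS}{\mathbb{S}}
\newcommand{\lZ}{\mathbb{Z}}
\newcommand{\lF}{\mathbb{F}}
\newcommand{\lR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\HH}{\mathrm{HH}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\nat}{nat}
\DeclareMathOperator{\End}{End}
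\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Th}{Th}

\title{Tilting theory over the integers and over the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that two homotopy finite categories which are derived equivalent over the integers have equivalent representations in every stable homotopy theory, provided that for each prime $p$ their mod $p$ Hochschild cohomology vanishes in degrees $\geq 2p-1$. This bound is optimal at every prime, already for posets. As an application we characterize all homotopy finite categories which are strongly stably equivalent to a given tree or acyclic quiver, extending a theorem of Groth and \v{S}\v{t}ov\'{\i}\v{c}ek.

Optimality is shown by finite posets which are derived equivalent over every ring but not over the sphere spectrum. A variant gives posets which are derived equivalent over a field if and only if the field has characteristic two.
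\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The reflection functors of Bern\v{s}te\u{\i}n, Gel$'$fand, and Ponomarev \cite{BGP} compare the representations of two quivers which differ at a source, and Happel \cite{Hap87} proved that they induce derived equivalences. Groth and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{GStree} found that for oriented trees these equivalences exist with coefficients in any stable derivator. In their terminology, any two orientations of a tree are \emph{strongly stably equivalent}.

They later extended the construction to sources attached freely to an arbitrary small category \cite{GSacyclic}. Dyckerhoff, Jasso, and Walde \cite{DJW} extended it, for stable $\infty$-categories, to Grothendieck constructions over bipartite quivers, which covers the equivalences of posets due to Ladkani \cite{Lad}. One consequence is that two finite acyclic quivers are strongly stably equivalent as soon as they are derived equivalent over a field; see also S\'anchez \cite{San}. In each of these results a specific derived equivalence is rebuilt from fibers and cofibers.

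\emph{Our aim is to decide when the mere existence of a derived equivalence is enough.} We work with homotopy finite categories, a class which contains finite posets and finite acyclic quivers. For such a category $A$ consider the following condition on the Hochschild cohomology of its category algebras:
\begin{equation}\label{eq:H}
\HH^n(\lF_pA)=0\quad\text{for every prime $p$ and every $n\geq 2p-1$.}\tag{H}
\end{equation}
The results are the following.
\begin{enumerate}
\item If $A$ satisfies \eqref{eq:H}, then a homotopy finite category is strongly stably equivalent to $A$ if and only if it is derived equivalent to $A$ over $\lZ$ (Theorem~\ref{thm:main}). This applies to acyclic quivers, to all finite lattices, and to all finite posets whose nerve has the homotopy type of a $2$-complex.
\item A homotopy finite category is strongly stably equivalent to a given tree or acyclic quiver if and only if the two are derived equivalent over every field. For a poset a single field suffices (Theorem~\ref{thm:quiver}). The theorem of \cite{GStree} is the case where this poset is again a tree.
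\item The bound $2p-1$ is optimal at every prime. For each $p$ there are finite posets which are derived equivalent over $\lZ$ and not strongly stably equivalent, and for which $\HH^{2p-1}(\lF_pA)$ is the only non-zero group in \eqref{eq:H} (Theorem~\ref{thm:sharp}). So not every derived equivalence of posets is a consequence of stability.
\item In (i) the integers cannot be replaced by an arbitrary field. There are finite posets satisfying \eqref{eq:H} which are derived equivalent precisely over the fields of characteristic two (Theorem~\ref{thm:field}). Ladkani \cite[\S1]{Lad} observed that the derived equivalences of posets he had considered do not depend on the field, and asked whether a general principle accounts for this. No such principle holds for all posets.
\end{enumerate}

For (i) we lift a tilting complex to the sphere spectrum and then identify its endomorphism ring spectrum by obstruction theory. The first step is an analogue of Rickard's lifting theorem over complete local rings \cite{RicLift}. The second is the usual induction along a Postnikov tower \cite[\S7.4]{HA}. It is used in the same way by Rezchikov \cite[\S9]{Rez}, who credits Petrov and Vologodsky, to lift algebras uniquely after inverting small primes, and a vanishing condition of the shape \eqref{eq:H} occurs in work of Kaledin \cite{Kal}. The principle that spectral bimodules govern strong stable equivalences comes from \cite{GSDynkin}.

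For (iii) and (iv) we glue four cubes into a circle and let this poset vary over a base. A form of Verdier duality for posets (see \cite{Cur,Aok}) reverses the cubes. Over a ring it can be carried out in families once a certain vector bundle is orientable, whereas over the sphere the Steenrod operations on a Thom class obstruct it. This mechanism was suggested by the sign and frame assignments on cubes of Lipshitz and Sarkar \cite{LS}. To exclude all other equivalences we use the natural transformations from the Serre functor to the identity. Invariants of this kind are familiar from algebraic geometry \cite{Orl}, and we compute this one from an explicit topological space.

The paper is organized as follows. In \S\ref{sec:review} we fix notation, and in \S\ref{sec:spectra} we reduce strong stable equivalence to the case of spectra. The two lifting steps are in \S\ref{sec:lifts}, and \S\ref{sec:main} contains results (i) and (ii). We introduce the invariant in \S\ref{sec:serre}, the circles of cubes in \S\ref{sec:crowns}, and their families in \S\ref{sec:bundles}. In \S\ref{sec:sharp} we deduce (iii) and (iv).

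\section{Review of derivators and spectral diagrams}\label{sec:review}

We use the conventions for derivators of \cite{Gro13,GStree} and the language of stable $\infty$-categories of \cite{HA}. We write $\Sp$ for the $\infty$-category of spectra, $\DSp$ for its homotopy derivator, and $\lS$ for the sphere spectrum.

\begin{defn}[{\cite{GSbasic}}]
Small categories $A$ and $B$ are \textbf{strongly stably equivalent} if there are equivalences $\D^A\simeq\D^B$, one for each stable derivator $\D$, which are pseudo-natural with respect to exact morphisms.
\end{defn}

A category is \textbf{homotopy finite} if it is equivalent to a finite skeletal category without non-identity endomorphisms. We always replace it by such a category. Its objects can then be numbered so that no morphism decreases the number.

We quote three results about derivators.

\begin{thm}\label{thm:facts}
\begin{enumerate}
\item Exact morphisms of stable derivators preserve left and right Kan extensions along functors between homotopy finite categories.
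\item If $\D$ is a stable derivator and $X\in\D(K)$, then there is an exact morphism $F\colon\DSp^{K\op}\to\D$ such that $X$ lies in the essential image of $F_K$.
\item Combinatorial model categories with equivalent homotopy derivators are connected by a zigzag of Quillen equivalences.
\end{enumerate}
\end{thm}

For (i) see \cite[\S7]{PS} and \cite[\S9]{Gro16}. Statement (ii) is part of the universal property of $\DSp^{K\op}$: there is a cocontinuous $F$ sending the Yoneda diagram to $X$. See \cite{Cis} and \cite[Appendix~A.3]{CT}, and \cite{Col} for the removal of the strongness assumption. Statement (iii) is due to Renaudin \cite{Ren}.

Let $A$ be homotopy finite, and let $R$ be $\lS$ or a commutative ring. The $\infty$-category $\Mod_R^A$ of diagrams of $R$-module spectra is compactly generated by the free diagrams $a_!R=R\otimes A(a,-)$. We write $\map$ for mapping spectra and put $RA=\End(\bigoplus_a a_!R)$. If $X$ is a compact generator of a presentable stable $\infty$-category, then that category is equivalent to the category of right $\End(X)$-modules (\cite{SS}, \cite[Theorem~7.1.2.1]{HA}). Hence $\Mod_R^A\simeq\Mod_{RA}$. For a ring $k$ the algebra $kA$ is the category algebra, and $\lZ\otimes\lS A\simeq\lZ A$.

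\begin{lem}\label{lem:compact}
An object of $\Mod_R^A$ is compact if and only if its values are compact. Mapping spectra between compact objects are compact $R$-modules.
\end{lem}
\begin{proof}
The compact objects form the thick subcategory generated by the $a_!R$. This gives one implication and the last claim. Conversely, let $X$ have compact values and vanish on the objects preceding $a$. Then the cofiber of $a_!X_a\to X$ has compact values and vanishes on $a$ as well, and we conclude by induction.
\end{proof}

We call $A$ and $B$ \textbf{derived equivalent over} a commutative ring $k$ if there is a $k$-linear exact equivalence $D(kA)\simeq D(kB)$. By \cite{Ric89,Ric91,SS} this holds if and only if there is a \textbf{tilting complex}, that is, a compact generator $T\in\Mod_k^A$ with discrete endomorphism algebra, such that $\End(T)\cong kB$. In that case there is a $k$-linear equivalence $\Mod_k^A\simeq\Mod_k^B$. A derived equivalence over $\lZ$ induces one over every ring, and a derived equivalence over a field preserves Hochschild cohomology \cite{Ric91}.

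For a finite poset $P$ we denote by $|P|$ the realization of its nerve. By \cite{GerSch} we have $\HH^*(kP)\cong H^*(|P|;k)$.

\section{Strong stable equivalences via spectra}\label{sec:spectra}

The next statement is essentially known; compare \cite{GSDynkin} and, for $\infty$-categories, \cite[\S3]{San}. We include a proof in order to obtain pseudo-naturality for all exact morphisms of derivators.

\begin{prop}\label{prop:spectra}
Homotopy finite categories $A$ and $B$ are strongly stably equivalent if and only if the $\infty$-categories $\Sp^A$ and $\Sp^B$ are equivalent.
\end{prop}
\begin{proof}
Necessity follows from Theorem~\ref{thm:facts}(iii). Conversely, let $\Theta\colon\Sp^A\to\Sp^B$ be an equivalence. Like every colimit preserving functor, it is determined by the bimodule
\[
M\colon A\op\times B\to\Sp,\qquad M(a,b)=\Theta(a_!\lS)_b.
\]
We first express $\Theta$ by finite Kan extensions.

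The values of $M$ are finite spectra by Lemma~\ref{lem:compact}. The $\infty$-category of finite spectra is the sequential colimit, along suspension, of copies of the $\infty$-category of finite pointed spaces. As the nerve of $A\op\times B$ is finite, $M\simeq\Omega^m\Sigma^\infty N$ for some $m$ and some diagram $N$ of finite pointed spaces.

Forget the base points and represent $N$ by a strict diagram of Kan complexes. A map from a finite simplicial set to a Kan complex of finite homotopy type factors through a weak equivalence whose source is finite. Applying this inductively to latching objects, we replace $N$ by a diagram of finite simplicial sets. Thomason's functor $c\,\mathrm{Sd}^2$ \cite{Tho} turns this into a weakly equivalent diagram of finite posets. Put $B'=B\times[1]$. The map from this diagram to the one-point diagram is a functor $V$ from $A\op\times B'$ to finite posets, and the cofiber of $\Sigma^\infty_+|V|$ in the direction of $[1]$ is $\Sigma^{m+1}M$.

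Let $C$ be the category of triples $(a,b,x)$ with $a\in A$, $b\in B'$, and $x\in V(a,b)$. A morphism $(a,b,x)\to(a_1,b_1,x_1)$ is a pair $f\colon a\to a_1$, $g\colon b\to b_1$ with $g_*x\leq f^*x_1$. Then $C$ is homotopy finite, with projections $p\colon C\to A$ and $q\colon C\to B'$. By the pointwise formula, $(q_!p^*a_!\lS)_b$ is the suspension spectrum of the category of triples
\[
\big(f\colon a\to a_1,\ x\in V(a_1,b_1),\ g\colon b_1\to b\big).
\]
The functor $(f,x,g)\mapsto f^*g_*x$ from this category to $V(a,b)$ is natural in $a$ and $b$. It is a homotopy equivalence, because it has the section $x\mapsto(\mathrm{id},x,\mathrm{id})$ and there is a natural zigzag
\[
(f,x,g)\leftarrow(\mathrm{id},f^*x,g)\to(\mathrm{id},f^*g_*x,\mathrm{id}).
\]
Hence $\Theta$ is given by the formula
\[
\Phi=\Omega^{m+1}\circ1^*\circ\cof\circ\,q_!\circ p^*,
\]
in which $\cof$ is the cofiber autoequivalence in the direction of $[1]$.

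This formula defines a morphism $\Phi_\D\colon\D^A\to\D^B$ for every stable derivator $\D$, and it has a right adjoint $\Psi_\D$. By Theorem~\ref{thm:facts}(i) each factor is pseudo-natural with respect to exact morphisms, and the mates of the pseudo-naturality isomorphisms are invertible. Therefore an exact morphism $\E\to\D$ carries the unit and counit of $(\Phi_\E,\Psi_\E)$ to those of $(\Phi_\D,\Psi_\D)$, up to isomorphism. If $\E$ is a shift of $\DSp$, then $\Phi_\E$ is induced by $\Theta$, so its unit and counit are invertible. By Theorem~\ref{thm:facts}(ii) they are then invertible at every object of $\D^A$ and $\D^B$, respectively.
\end{proof}

\section{Lifts to the sphere spectrum}\label{sec:lifts}

In this section we show that tilting complexes always lift to spectra, and that \eqref{eq:H} determines the endomorphisms of the lift. Forgetful functors from $\lZ$-modules to spectra are omitted from the notation. For compact $X\in\Sp^A$ and arbitrary $X'$ we have
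\begin{equation}\label{eq:basechange}
\map_{\Mod_\lZ^A}(\lZ\otimes X,\lZ\otimes X')\simeq\lZ\otimes\map(X,X').\tag{$*$}
\end{equation}

\begin{prop}\label{prop:liftobject}
Let $A$ be homotopy finite and let $T\in\Mod_\lZ^A$ be a tilting complex. There is a compact generator $X\in\Sp^A$ with $\lZ\otimes X\simeq T$. The ring spectrum $\End(X)$ is connective, and $\lZ\otimes\End(X)\simeq\End(T)$.
\end{prop}
\begin{proof}
Let $\cT_{\geq n}$ be the class of those $Y\in\Mod_\lZ^A$ for which $\map(T,Y)$ is $n$-connective. Thus $T\in\cT_{\geq0}$. Since $T$ and the $a_!\lZ$ generate the same thick subcategory, there is a constant $c$ such that pointwise $n$-connective diagrams lie in $\cT_{\geq n-c}$, and objects of $\cT_{\geq n}$ are pointwise $(n-c)$-connective.

We claim that for $Y\in\cT_{\geq n}$ the fiber of the counit $\lZ\otimes Y\to Y$ lies in $\cT_{\geq n+2}$. This fiber is $J\otimes_\lZ Y$, where the bimodule $J$ is the fiber of the multiplication $\lZ\otimes\lZ\to\lZ$. As a spectrum $J\simeq\lZ\otimes\cof(\lS\to\lZ)$, so it is $2$-connective. Its Postnikov layers $\Sigma^j\pi_jJ$ are modules over $\pi_0(\lZ\otimes\lZ)=\lZ$. Hence
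\[
\map(T,\Sigma^j\pi_jJ\otimes_\lZ Y)\simeq\Sigma^j\pi_jJ\otimes_\lZ\map(T,Y)
\]
is $(n+j)$-connective. Moreover $\tau_{\geq j}J\otimes_\lZ Y$ lies in $\cT_{\geq n+j-2c}$. Taking $j$ large proves the claim.

Next we construct a tower $\cdots\to X_1\to X_0$ in $\Sp^A$ with compatible maps $\lZ\otimes X_n\to T$ whose fibers $Y_n$ lie in $\cT_{\geq n+2}$. We start with $X_0=T$ and the counit. Given $X_n$, the connecting map $T\to\Sigma Y_n$ is zero. So there is a retraction $r\colon\lZ\otimes X_n\to Y_n$, and $\fib(r)\to T$ is an equivalence. Let $X_{n+1}$ be the fiber of the adjoint map $X_n\to Y_n$. The factorization of $r$ as $\lZ\otimes X_n\to\lZ\otimes Y_n\to Y_n$ gives a fiber sequence
\[
\lZ\otimes X_{n+1}\to T\to\fib(\lZ\otimes Y_n\to Y_n).
\]
The last term lies in $\cT_{\geq n+4}$ by the claim, so $Y_{n+1}\in\cT_{\geq n+3}$.

Put $X=\lim X_n$. The fiber of $X_{n+1}\to X_n$ is $\Omega Y_n$, so the fiber of $X\to X_n$ is pointwise $(n-c)$-connective. It follows that $X$ is pointwise bounded below and that $\lZ\otimes X\to T$ is an equivalence. A bounded below spectrum with finitely generated total homology is finite, so $X$ is compact by Lemma~\ref{lem:compact}. Then $R=\End(X)$ is a finite spectrum with $\lZ\otimes R\simeq\End(T)$ by \eqref{eq:basechange}, and it is connective by the Hurewicz theorem.

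Finally, let $C$ be the cofiber of $\map(X,a_!\lS)\otimes_RX\to a_!\lS$. It is pointwise bounded below, and $\map(X,C)=0$. By \eqref{eq:basechange} we get $\map(T,\lZ\otimes C)=0$. Hence $\lZ\otimes C=0$, and so $C=0$. This shows that $X$ generates.
\end{proof}

\begin{prop}\label{prop:liftring}
Let $B$ be a homotopy finite category satisfying \eqref{eq:H}. If $R$ is a connective ring spectrum such that $\lZ\otimes R$ is discrete and isomorphic to the ring $\lZ B$, then $R\simeq\lS B$ as ring spectra.
\end{prop}
\begin{proof}
Write $\Gamma=\lZ B=\pi_0R$. A basis of $\Gamma$ gives a homology equivalence, hence an equivalence, from a sum of copies of $\lS$ to $R$. Therefore multiplication is an isomorphism of $\Gamma$-bimodules $\pi_n\lS\otimes\Gamma\cong\pi_nR$, where the tensor product is that of abelian groups.

We lift the map of ring spectra $\lS B\to\Gamma=\tau_{\leq0}R$ along the Postnikov tower of $R$. For $n\geq1$ the map $\tau_{\leq n}R\to\tau_{\leq n-1}R$ is a square-zero extension by $\Sigma^n\pi_nR$ \cite[Corollary~7.4.1.28]{HA}. So the obstruction to the $n$-th lift is the homotopy class of a map of $\lS B$-bimodules $L\to\Sigma^{n+1}\pi_nR$, where $L$ is the cotangent complex of $\lS B$. By \cite[Theorem~7.3.5.1]{HA}, $L$ is the fiber of the multiplication $\lS B\otimes\lS B\to\lS B$. The obstruction group is therefore the group of bimodule maps $\lS B\to\Sigma^{n+2}\pi_nR$.

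The discrete bimodule $\pi_nR$ is a module over $\Gamma^e=\lZ\otimes(\lS B\otimes\lS B\op)$. By extension of scalars the obstruction group is
\[
\Ext^{n+2}_{\Gamma^e}(\Gamma,\pi_n\lS\otimes\Gamma).
\]
By Serre \cite{Ser} the group $\pi_n\lS$ is finite, and it has a composition factor $\lF_p$ only if $n\geq2p-3$. For such $p$ we have $\Ext^{n+2}_{\Gamma^e}(\Gamma,\lF_pB)=\HH^{n+2}(\lF_pB)=0$. So all obstruction groups vanish.

In the limit we obtain a map of ring spectra $\lS B\to R$ which is bijective on $\pi_0$. Both sides are sums of copies of $\lS$, so it is an equivalence.
\end{proof}

\section{Abstract tilting theory for homotopy finite categories}\label{sec:main}

The preceding two sections combine to give the first main result.

\begin{thm}\label{thm:main}
Let $A$ and $B$ be homotopy finite categories, and suppose that $\HH^n(\lF_pA)=0$ for every prime $p$ and every $n\geq2p-1$. Then $A$ and $B$ are strongly stably equivalent if and only if they are derived equivalent over $\lZ$.
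\end{thm}
\begin{proof}
A strong stable equivalence, evaluated at the derivator of $\lZ$, gives an exact equivalence $D(\lZ A)\simeq D(\lZ B)$ by \cite[Proposition~4.18]{Gro13}.

Conversely, let $T\in\Mod_\lZ^A$ be a tilting complex with $\End(T)\cong\lZ B$. Then $A$ and $B$ are derived equivalent over each $\lF_p$, so $B$ satisfies \eqref{eq:H}. Lift $T$ to a compact generator $X$ by Proposition~\ref{prop:liftobject}. Proposition~\ref{prop:liftring} gives $\End(X)\simeq\lS B$, whence $\Sp^A\simeq\Mod_{\lS B}\simeq\Sp^B$. Now apply Proposition~\ref{prop:spectra}.
\end{proof}

\begin{cor}\label{cor:examples}
The conclusion of Theorem~\ref{thm:main} holds in the following cases.
\begin{enumerate}
\item For every prime $p$ the algebra $\lF_pA$ has global dimension at most $2p-2$. This includes finite acyclic quivers.
\item The category $A$ is a finite poset with $H^n(|A|;\lF_p)=0$ for all $p$ and $n\geq2p-1$. This includes all finite posets with a least or a greatest element.
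\end{enumerate}
\end{cor}
\begin{proof}
The quotient of $\lF_pA$ by its radical is a product of copies of $\lF_p$. So the projective dimension of $\lF_pA$ as a bimodule equals its global dimension \cite{Hap89}, which gives (i). For (ii) use \cite{GerSch}.
\end{proof}

For a finite acyclic quiver $Q$ we can replace the integers by fields. Let $k$ be $\lZ$ or a field. A sequence $(E_1,\ldots,E_r)$ of compact objects of $\Mod_k^B$ is \textbf{exceptional} if $\map(E_i,E_i)\simeq k$ and $\map(E_j,E_i)=0$ for $j>i$. It is \textbf{full} if its terms generate. The $b_!k$, suitably ordered, form a full exceptional sequence. A \textbf{mutation} replaces two adjacent terms $(E,E')$ by
\[
\big(\fib(\map(E,E')\otimes_kE\to E'),\,E\big),
\]
or is inverse to such a move. Mutations preserve (full) exceptional sequences and commute with base change from $\lZ$ to a field. For any field $k$, any two full exceptional sequences in $D(kQ)$ are related by mutations and shifts of terms \cite{CB,Rin}.

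\begin{lem}\label{lem:exceptional}
Let $B$ be homotopy finite and derived equivalent to $Q$ over every field.
\begin{enumerate}
\item If $(E,E')$ is an exceptional pair in $\Mod_\lZ^B$, then $\map(E,E')$ is a shift of a free abelian group.
\item Let $B'$ be homotopy finite and derived equivalent to $Q$ over some field $k$. Then there is a full exceptional sequence $(T_b)_{b\in B'}$ in $\Mod_\lZ^B$ whose sum is a tilting complex. Its endomorphism ring $\Lambda$ is free over $\lZ$, and $k\otimes\Lambda\cong kB'$ compatibly with the idempotents indexed by $B'$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) It is enough to show that the reduction of $\map(E,E')$ modulo each prime $p$ is concentrated in one degree. Up to shifts, the reductions of $E$ and $E'$ correspond to indecomposable $\lF_pQ$-modules $M$ and $M'$ with $\Ext^1(M',M)=0$. By \cite[Lemma~4.1]{HR} a non-zero map $M\to M'$ is injective or surjective. If such a map exists, then $\Ext^1(M,M')$ is accordingly a quotient of $\Ext^1(M',M')$ or of $\Ext^1(M,M)$, and so it vanishes.

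(ii) Choose an equivalence $D(kB')\simeq D(kB)$. The image of $(b_!k)_{b\in B'}$ arises from $(b_!k)_{b\in B}$ by mutations and shifts. Apply the same moves to $(b_!\lZ)_{b\in B}$ and call the result $(T_b)$. By (i) each $\map(T_b,T_{b'})$ is a shift of a free abelian group. Its base change to $k$ is concentrated in degree zero, hence so is $\map(T_b,T_{b'})$.
\end{proof}

\begin{thm}\label{thm:quiver}
Let $Q$ be a finite acyclic quiver, for example an oriented tree. The following are equivalent for a homotopy finite category $B$.
\begin{enumerate}
\item $B$ and $Q$ are strongly stably equivalent.
\item $B$ and $Q$ are derived equivalent over $\lZ$.
\item $B$ and $Q$ are derived equivalent over every field.
\end{enumerate}
If $B$ is a poset, these conditions hold as soon as $B$ and $Q$ are derived equivalent over one field.
\end{thm}
\begin{proof}
Corollary~\ref{cor:examples} shows that (i) and (ii) are equivalent, and (ii) implies (iii) by base change.

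Assume (iii), and apply Lemma~\ref{lem:exceptional}(ii) with $B'=Q$ and $k=\mathbb{Q}$. Let $\mathfrak r\subseteq\Lambda$ be the nilpotent ideal spanned by the maps between distinct summands. The rank one summands $S_i$ of the module $\Lambda/\mathfrak r$ form an exceptional sequence in $D(\Lambda)\simeq D(\lZ B)$. By Lemma~\ref{lem:exceptional}(i) the dimension of $\Ext^1_{K\otimes\Lambda}(K\otimes S_i,K\otimes S_j)$ is the same for all fields $K$. These spaces are dual to the components of $K\otimes\mathfrak r/\mathfrak r^2$. So the components of $\mathfrak r/\mathfrak r^2$ are free, and the case $K=\mathbb{Q}$ shows that their ranks count the arrows of $Q$. Lifting bases gives a surjective ring homomorphism $\lZ Q\to\Lambda$. It is bijective because the ranks agree. This proves (ii).

Now let $B$ be a poset which is derived equivalent to $Q$ over one field. Apply Lemma~\ref{lem:exceptional}(ii) with $Q$ and $B$ in the roles of $B$ and $B'$. We obtain a ring $\Lambda$, derived equivalent to $\lZ Q$, with a basis $e_{xy}\colon T_y\to T_x$ for $x\leq y$. We take $e_{xx}=\mathrm{id}$ and write $e_{xy}e_{yz}=c_{xyz}e_{xz}$.

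For $x<y<z$ the cofiber $C$ of $e_{yz}$ arises from a mutation of $(T_z,T_y)$, and $(C,T_x)$ is an exceptional pair. Since $\map(C,T_x)$ is the fiber of $c_{xyz}\colon\lZ\to\lZ$, Lemma~\ref{lem:exceptional}(i) forces $c_{xyz}=\pm1$. In particular $\Lambda/2\cong\lF_2B$, and so
\[
H^2(|B|;\lF_2)\cong\HH^2(\lF_2B)\cong\HH^2(\lF_2Q)=0.
\]
Thus the $\{\pm1\}$-valued cocycle $c$ is a coboundary. Changing the signs of some $e_{xy}$ gives $\Lambda\cong\lZ B$, which proves (ii).
\end{proof}

\section{An invariant of posets via Serre functors}\label{sec:serre}

The rest of the paper shows that the hypotheses of Theorem~\ref{thm:main} are needed. We begin with a computable invariant. For a poset $P$ and a point $s\in|P|$, let $s^-\leq s^+$ be the least and the greatest vertex of the open simplex containing $s$.

\begin{defn}
Let $U(P)$ be the open subset of $|P|\times|P|$ given by
\[
U(P)=\{(s,t)\mid s^-\leq t^+\text{ and }t^-\leq s^+\}.
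\]
\end{defn}

Note that $U(P\op)=U(P)$ and $U(P\times P')=U(P)\times U(P')$. We write $U(P)^+$ for the one-point compactification and $H^*_c$ for cohomology with compact supports.

\begin{prop}\label{prop:invariant}
Let $P$ and $P'$ be finite posets.
\begin{enumerate}
\item If they are strongly stably equivalent, then $\Sigma^\infty U(P)^+\simeq\Sigma^\infty U(P')^+$.
\item If they are derived equivalent over a field $k$, then $H_c^*(U(P);k)\cong H_c^*(U(P');k)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $R$ be $\lS$ or $k$. In both cases there is an $R$-linear equivalence $\Mod_R^P\simeq\Mod_R^{P'}$. The Serre functor $S$ of $\Mod_R^P$ is the colimit preserving $R$-linear endofunctor characterized by a natural equivalence $\map(Y,SX)\simeq\map(X,Y)^\vee$ for compact $X$ and $Y$, where $\vee$ is the $R$-linear dual. The $R$-module $\nat(S,\mathrm{id})$ of $R$-linear natural transformations is thus invariant under $R$-linear equivalences. We show that $U(P)^+$ is a finite complex and that
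\[
\nat(S,\mathrm{id})\simeq\map(\Sigma^\infty U(P)^+,R).
\]
This implies (ii), and it implies (i) by Spanier--Whitehead duality.

Colimit preserving $R$-linear endofunctors are the same as diagrams on $\Pi=P\op\times P$. The identity corresponds to $(x,y)\mapsto R\otimes P(x,y)$, and $S$ corresponds to $(x,y)\mapsto(R\otimes P(y,x))^\vee$. Consider the cosieve and the sieve
\[
i\colon\Pi_1=\{(x,y)\mid x\not\geq y\}\to\Pi,\qquad
j\colon\Pi_2=\{(x,y)\mid x\not\leq y\}\to\Pi.
\]
The functors $i_!$ and $j_*$ are extensions by zero. Writing $R$ also for constant diagrams, we get $S\simeq\cof(i_!R\to R)$ and $\mathrm{id}\simeq\fib(R\to j_*R)$. Hence $\nat(S,\mathrm{id})$ is the total fiber of the square of restriction maps
\[
\xymatrix@R=1.3pc{
R^{|\Pi|}\ar[r]\ar[d]&R^{|\Pi_2|}\ar[d]\\
R^{|\Pi_1|}\ar[r]&R^{|\Pi_1\cap\Pi_2|}.
}
\]
This is the spectrum of maps from the finite pointed complex $|\Pi|/(|\Pi_1|\cup|\Pi_2|)$ to $R$.

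A point $(s,t)\in|P|\times|P|=|\Pi|$ lies in an open simplex with least vertex $(s^+,t^-)$ and greatest vertex $(s^-,t^+)$. It lies outside $|\Pi_1|$ if and only if $s^+\geq t^-$, and outside $|\Pi_2|$ if and only if $s^-\leq t^+$. So the quotient is $U(P)^+$.
\end{proof}

\section{Crowns of cubes}\label{sec:crowns}

In this section we construct two posets with a group action and an equivariant derived equivalence between them, and we analyze their invariants. Fix a finite group $G$ and finite $G$-sets $I_1,I_2,I_3,I_4$ of the same cardinality $n\geq2$.

\begin{con}
Let $\square_j$ be the $n$-cube of subsets of $I_j$. Form a poset $W$ from the four cubes by identifying the greatest elements of $\square_1$ and $\square_2$, the least elements of $\square_2$ and $\square_3$, and the greatest elements of $\square_3$ and $\square_4$. Let $u$ and $v$ be the least elements of $\square_1$ and $\square_4$.

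Let $F=F(I_1,I_2,I_3,I_4)$ be obtained from $W$, and $F'$ from $W\op$, by freely adjoining an arrow $u\to v$. With cubes drawn as double arrows, $F$ and $F'$ look like
\[
\xymatrix{
u\ar@{=>}[r]^{\square_1}\ar[d]&\bullet&\bullet\ar@{=>}[l]_{\square_2}\ar@{=>}[d]^{\square_3}&&
u\ar[d]&\bullet\ar@{=>}[l]_{\square_1\op}\ar@{=>}[r]^{\square_2\op}&\bullet\\
v\ar@{=>}[rr]_{\square_4}&&\bullet&&
v&&\bullet\ar@{=>}[ll]^{\square_4\op}\ar@{=>}[u]_{\square_3\op}
}
\]
Both are $G$-posets. The new relations are $u<w$ for $w\in\square_4$ in $F$, and $w<v$ for $w\in\square_1$ in $F'$. In particular $F'\cong F(I_4,I_3,I_2,I_1)\op$.
\end{con}

For a commutative ring $k$, let $\delta_j\colon G\to k^\times$ be the sign character of $I_j$.

\begin{prop}\label{prop:duality}
If $\delta_1\delta_2\delta_3\delta_4=1$, then there is a $G$-equivariant $k$-linear equivalence $\Mod_k^F\simeq\Mod_k^{F'}$.
\end{prop}
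\begin{proof}
In this proof $\leq$ is the order of $W$, and $|w|$ is the cardinality of $w$. Consider the rank one representations $\lambda_1=\lambda_4=1$ and $\lambda_2=\lambda_3=\delta_1\delta_2$. For $w\in\square_j$ put
\[
o(w)=\lambda_j\otimes\textstyle\bigwedge^{|w|}k^w.
\]
At the three gluing points the two definitions give isomorphic representations of $G$; at the last one this is the hypothesis. We fix such isomorphisms. Then $o$ is a $G$-equivariant family of free modules of rank one on $W$, and $o(u)=o(v)=k$ with trivial action. For a covering relation $w\subset w\cup\{i\}$, exterior multiplication by the basis vector $e_i$ is an isomorphism $o(w)\to o(w\cup\{i\})$. These isomorphisms are equivariant, and the two composites across an interval of length two add up to zero.

Let $M$ be a strict $F$-shaped diagram of chain complexes. For $z\in W$ let $\kappa(M)_z$ be the total complex of
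\[
\bigoplus_{w\leq z,\ |w|=0}o(w)\otimes M_w\longrightarrow
\bigoplus_{w\leq z,\ |w|=1}o(w)\otimes M_w\longrightarrow\cdots,
\]
with differentials given by the above isomorphisms and the structure maps of $M$. For $z\leq z'$ the projection $\kappa(M)_{z'}\to\kappa(M)_z$ is a chain map. Since $\kappa(M)_u=M_u$ and $\kappa(M)_v=M_v$, the map $M_u\to M_v$ completes this to an $F'$-shaped diagram. The functor $\kappa$ is $k$-linear and $G$-equivariant, and it preserves quasi-isomorphisms, cones, and sums. It therefore induces an equivariant colimit preserving functor $\Mod_k^F\to\Mod_k^{F'}$.

To see that this is an equivalence we use two families of diagrams. Each has value $k$ on a given subset, identity maps within that subset, and value zero elsewhere. Let $K_w$ be supported on $\{z\mid z\geq w\}$. Let $N_w$ be supported on $\{w\}$ for $w\neq v$, and let $N_v$ be supported on $\{u,v\}$. Each family generates the compact objects of $\Mod_k^F$ as a thick subcategory. We have $K_w=w_!k$ for $w\neq u$, and $K_u=\cof(v_!k\to u_!k)$. Hence $\map(K_w,N_{w'})$ vanishes for $w\neq w'$. For $w=w'$ it is $k$, generated by the map which is the identity at $w$.

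For $z>w$ the complex $\kappa(K_w)_z$ is the Koszul complex of the cube $[w,z]$, which is acyclic. So $\kappa(K_w)$ is equivalent to the diagram $\Omega^{|w|}k$ supported at $w$. These diagrams are compact generators of $\Mod_k^{F'}$. Directly from the definition, $\kappa(N_w)\cong\Omega^{|w|}w_*k$, where the right Kan extension is taken in $F'$. Thus $\map(\kappa K_w,\kappa N_{w'})$ also vanishes for $w\neq w'$ and is $k$ for $w=w'$. In the latter case $\kappa$ sends the generator to a generator, since the image is an isomorphism at $w$.

It follows that $\kappa$ is fully faithful on compact objects and sends compact generators to compact generators. So it is an equivalence.
\end{proof}

\begin{lem}\label{lem:fiber}
The $G$-space $U(F)$ is the topological disjoint union of two copies of the representation $\lR^{I_1}\oplus\lR^{I_3}$ and a $G$-space $U'$ with $H^i_c(U';k)=0$ for all $i>n$ and all fields $k$. The same holds for $U(F')$ with $\lR^{I_2}\oplus\lR^{I_4}$.
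\end{lem}
\begin{proof}
The second statement follows from the first, because $F'\cong F(I_4,I_3,I_2,I_1)\op$.

Put $C_j=\square_j$ for $j\leq3$ and $C_4=\{u\}\cup\square_4$. Every chain of $F$ lies in some $C_j$. Cyclically adjacent $C_j$ share one element, and opposite ones are disjoint. We examine the closed subsets $U_{ij}=U(F)\cap(|C_i|\times|C_j|)$, which cover $U(F)$.

\emph{Opposite indices.} The only relation $x\leq y$ with $x\in C_i$ and $y\in C_j$ is $\min C_i\leq\max C_j$. Hence $U_{ij}=E_i\times E_j$, where
\[
E_j=\{s\in|C_j|\mid s^-=\min C_j,\ s^+=\max C_j\}.
\]
Each $E_j$ is open in $|F|$, so these $U_{ij}$ are open and closed in $U(F)$. For $j\leq3$ we have $E_j=(0,1)^{I_j}\cong\lR^{I_j}$. Thus $U_{13}$ and $U_{31}$ are the two representations, and we let $U'$ be their complement. Since $E_4\cong(0,1)\times(0,1]^n$, the spaces $U_{24}$ and $U_{42}$ have $H_c^*=0$.

\emph{Adjacent indices.} Let $x$ be the common element of $C_i$ and $C_j$, and suppose that it is their least element; the other case is dual. No element of $C_i-\{x\}$ is comparable to an element of $C_j-\{x\}$. So a pair $(s,t)\in|C_i|\times|C_j|$ with $s,t\neq x$ lies in $U(F)$ if and only if $s^-=t^-=x$. Therefore
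\[
U_{ij}-(U_{ii}\cup U_{jj})\cong(0,1)^2\times|C_i-\{x\}|\times|C_j-\{x\}|.
\]
The last two factors are compact and contractible, so $H^*_c$ is concentrated in degree $2\leq n$. These eight sets are open and pairwise disjoint. Their complement in $U'-(U_{24}\cup U_{42})$ is the union of the $U_{jj}$.

\emph{Equal indices.} The spaces $U_{jj}=U(C_j)$ meet each other in four points altogether. By the Mayer--Vietoris sequence it remains to show that $H_c^*(U(C_j))$ is concentrated in degree $n$. The space $U([1])$ is a closed square with two corners removed, so its $H^*_c$ is concentrated in degree one. As $U(\square_j)=U([1])^n$, this settles the cubes.

The complement of the closed subset $U(\square_4)$ in $U(C_4)$ consists of an open part, where $s^-=t^-=u$, and two parts where exactly one of $s^-,t^-$ equals $u$. The open part is $(|C_4|-|\square_4|)^2$. It has $H_c^*=0$ because $|C_4|$ and $|\square_4|$ are compact and contractible. Each of the other two is homeomorphic to
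\[
(0,1)\times\{(s,t)\in|\square_4|^2\mid t^-\leq s^+\}=(0,1)\times\big([0,1]^2-\{(0,1)\}\big)^n,
\]
which also has $H_c^*=0$. Hence $H_c^*(U(C_4))\cong H_c^*(U(\square_4))$.
\end{proof}

\section{Bundles of crowns}\label{sec:bundles}

We now let the two crowns vary over a base. Let $L$ be a finite simplicial complex of dimension $r$ with vertices $1,\ldots,d$, equipped with a principal $G$-covering. We first replace $L$ by a cubical thickening, for which the invariant is easy to compute.

\begin{con}\label{con:bundle}
For $\varepsilon\in\{0,\frac12\}$ let $Y_\varepsilon$ be the set of all $y\in[\varepsilon,6-\varepsilon]^d$ such that
\[
\{i\mid y_i>2-\varepsilon\}\text{ is a simplex of }L\qquad\text{and}\qquad y_i\geq4+\varepsilon\text{ for some }i.
\]
The compact polyhedron $Y_\varepsilon$ is covered by the subpolyhedra $\{y_i\geq4+\varepsilon\}$. The intersection of those indexed by a non-empty set $\sigma$ is empty if $\sigma\notin L$. If $\sigma\in L$, it is star-shaped about the point with coordinates $5$ on $\sigma$ and $\varepsilon$ elsewhere. By the nerve theorem $Y_\varepsilon\simeq|L|$, and the inclusion of $Y'=Y_{1/2}$ into $Y=Y_0$ is a homotopy equivalence. Let $\tilde Y\to Y$ be the principal $G$-covering corresponding to the given one, and let $\tilde Y'$ be its restriction to $Y'$.

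The space $Y$ is a union of unit lattice cubes. Let $B$ and $\tilde B$ be the face posets of the cubical complexes $Y$ and $\tilde Y$, and put
\[
P=(\tilde B\times F)/G,\qquad P'=(\tilde B\times F')/G.
\]
Here $[x]\leq[y]$ means that $x\leq gy$ for some $g\in G$. Such a $g$ is unique, because distinct lifts of a closed cube are disjoint. It follows that $P$ and $P'$ are finite posets, and that their nerves are the quotients of the nerves of $\tilde B\times F$ and $\tilde B\times F'$ by free actions.
\end{con}

\begin{prop}\label{prop:bundle}
The space $|P|$ is homotopy equivalent to $|L|\times S^1$. If $\delta_1\delta_2\delta_3\delta_4=1$ over $k$, then $P$ and $P'$ are derived equivalent over $k$.
\end{prop}
\begin{proof}
The four edges $\min C_j<\max C_j$ form a circle in $|F|$ which is fixed by $G$, and its inclusion is a homotopy equivalence. Hence $Y\times S^1\to\tilde Y\times_G|F|=|P|$ is a homotopy equivalence.

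Since the action on the nerve is free, $P$ is the homotopy orbit $\infty$-category of $\tilde B\times F$. Thus $\Mod_k^P\simeq\mathrm{Fun}(\tilde B,\Mod_k^F)^{hG}$, and likewise for $P'$. Now apply Proposition~\ref{prop:duality}.
\end{proof}

To describe $U(B)$, let $Z$ be the face poset of the real line with vertex set $\lZ$. We identify its elements with their barycenters in $\frac12\lZ$, so that $|Z|=\lR$. As $Z$ is a zigzag, $(s,t)$ lies in $U(Z)$ if and only if $s$ and $t$ lie in the open star $(z-\frac12,z+\frac12)$ of a common element $z$. In that case $s^-,t^-\leq z\leq s^+,t^+$.

For $x\in\lR$ let $O(x)$ be the union of the open stars containing $x$. This is an open interval of length at most $\frac32$. For $s\in\lR^d$ put $O(s)=\prod_iO(s_i)$. Since $B$ is a sieve in $Z^d$ with $|B|=Y$, we get
\[
U(B)=\{(s,t)\mid s\in Y,\ t\in O(s)\cap Y\}.
\]

\begin{lem}\label{lem:base}
If $s\in Y'$, then $O(s)\subseteq Y$. If $s\in Y-Y'$, then $H_c^*(O(s)\cap Y)=0$.
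\end{lem}
\begin{proof}
Whether $t$ belongs to $Y$ depends only on which of the inequalities
\[
t_i\geq0,\qquad t_i\leq2,\qquad t_i\geq4,\qquad t_i\leq6
\]
hold, and membership is preserved when more of them hold. They hold throughout $O(s_i)$ if and only if $s_i\geq\frac12$, $s_i\leq\frac32$, $s_i\geq\frac92$, and $s_i\leq\frac{11}2$, respectively. On each interval $O(s_i)$ at most one of the four changes its truth value. So some point of $O(s)$ satisfies only those inequalities which hold throughout $O(s)$. This shows that $O(s)\subseteq Y$ if and only if $s\in Y'$.

For the same reason there is a coordinatewise homeomorphism $O(s)\cong\lR^d$ which carries $O(s)\cap Y$ to a closed set that is stable under decreasing coordinates. For $s\in Y-Y'$ this set is neither empty nor all of $\lR^d$. It therefore meets each line parallel to the diagonal in a closed half-line. A closed half-line has $H_c^*=0$, so the claim follows from the Leray spectral sequence of the projection along the diagonal.
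\end{proof}

Let $\xi$ and $\xi'$ be the vector bundles of rank $2n$ on $|L|$ associated with the representations $\lR^{I_1}\oplus\lR^{I_3}$ and $\lR^{I_2}\oplus\lR^{I_4}$. We write $\Th$ for Thom spaces.

\begin{prop}\label{prop:thom}
For every field $k$ there is an isomorphism
\[
H_c^{*+d}(U(P);k)\cong\tilde H^*(\Th\xi;k)^{\oplus2}\oplus M^*,\qquad M^i=0\text{ for }i>r+n.
\]
For $k=\lF_p$ this is a decomposition of modules over the Steenrod algebra. The same holds for $P'$ and $\xi'$.
\end{prop}
\begin{proof}
We treat $P$; the argument for $P'$ is identical. For $(s,t)\in U(B)$ there is $z\in Z^d$ with $s^-,t^-\leq z\leq s^+,t^+$, and $z\in B$ because $B$ is a sieve. So the loop $s^-\leq s^+\geq t^-\leq t^+\geq s^-$ is null-homotopic in $|B|$, and its lifts to $\tilde B$ are closed.

Let $(\sigma,\tau)\in U(P)$, and choose a lift $\tilde\sigma\in|\tilde B\times F|$ of $\sigma$. There is a unique lift $\tilde\tau$ of $\tau$ with $\tilde\sigma^-\leq\tilde\tau^+$, and a unique $g\in G$ with $\tilde\tau^-\leq g\tilde\sigma^+$. Projecting to $\tilde B$ and using the previous paragraph, we find $g=1$. Hence $U(P)=(U(\tilde B)\times U(F))/G$. The same argument without $F$ shows that $U(\tilde B)=U(B)\times_Y\tilde Y$, where $U(B)\to Y$ is the first projection. Writing $V=\tilde Y\times_GU(F)$ and $V'=\tilde Y'\times_GU(F)$, we obtain
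\[
U(P)=U(B)\times_YV\ \supseteq\ U(B)\times_YV'\ \subseteq\ \lR^d\times V'.
\]
The first inclusion is closed, and the second is open by Lemma~\ref{lem:base}.

Both inclusions are maps over $V$. Over a point of $V'$ the three fibers are $O(s)$, $O(s)$, and $\lR^d$. Over any other point they are $O(s)\cap Y$, $\emptyset$, and $\emptyset$. By Lemma~\ref{lem:base} both inclusions induce isomorphisms in $H_c^*$ on all fibers, hence on total spaces by the Leray spectral sequence. These isomorphisms come from maps of one-point compactifications, so they commute with Steenrod operations. Thus $H_c^{*+d}(U(P))\cong H_c^*(V')$, compatibly with these operations.

By Lemma~\ref{lem:fiber}, $V'$ is the disjoint union of $\tilde Y'\times_GU'$ and two copies of the total space of $\xi$ over the compact space $Y'\simeq|L|$. Put $M^*=H_c^*(\tilde Y'\times_GU';k)$. The cohomology of $Y'$ with local coefficients vanishes above degree $r$, and $H_c^*(U';k)$ vanishes above degree $n$. So $M^i=0$ for $i>r+n$.
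\end{proof}

\section{Optimality of the bound}\label{sec:sharp}

It remains to choose the group, the four sets, and the base.

\begin{thm}\label{thm:sharp}
For every prime $p$ there are finite posets $P$ and $P'$ with the following properties.
\begin{enumerate}
\item They are derived equivalent over $\lZ$, and hence over every ring.
\item They are not strongly stably equivalent.
\item $\HH^i(\lF_\ell P)=0$ for all primes $\ell$ and all $i\geq2\ell-1$, except for $(\ell,i)=(p,2p-1)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $G$ be cyclic of order $p$. Give $BG$ its usual cell structure with one cell in each dimension. Let $L$ be a simplicial complex of dimension $r=2p-2$ which is homotopy equivalent to the $r$-skeleton, with its universal covering. Let $I_1=I_3=G$, and let $I_2=I_4$ be a trivial $G$-set with $p$ elements, so that $n=p$. Define $P$ and $P'$ by Construction~\ref{con:bundle}.

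We have $\delta_1\delta_2\delta_3\delta_4=\delta_1^2=1$ over $\lZ$, so Proposition~\ref{prop:bundle} gives (i). It also gives $\HH^*(\lF_\ell P)\cong H^*(|L|\times S^1;\lF_\ell)$. This implies (iii), because $|L|\times S^1$ has dimension $2p-1$ and $L$ is $\lF_\ell$-acyclic for $\ell\neq p$.

For (ii) let $\mathcal P^1$ be the Steenrod operation of degree $r$, which is $Sq^2$ if $p=2$. The bundle $\xi$ underlies the complex bundle associated with $\mathbb{C}[G]$. That bundle is $\bigoplus_{j=0}^{p-1}\gamma^{\otimes j}$, where the line bundle $\gamma$ comes from a faithful character. The class $x=c_1(\gamma)\in H^2(|L|;\lF_p)$ satisfies $x^{p-1}\neq0$. For the Thom class $\theta\in\tilde H^{2n}(\Th\xi;\lF_p)$ the Cartan formula gives
\[
\mathcal P^1\theta=\sum_{j=0}^{p-1}(jx)^{p-1}\,\theta=-x^{p-1}\theta\neq0.
\]
By Proposition~\ref{prop:thom} the operation
\[
\mathcal P^1\colon H_c^{d+2n}(U(P);\lF_p)\to H_c^{d+2n+r}(U(P);\lF_p)
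\]
is therefore non-zero.

The corresponding operation for $P'$ is zero. Indeed, $\xi'$ is trivial, so $\mathcal P^1$ annihilates its Thom class, which spans $\tilde H^{2n}(\Th\xi';\lF_p)$. The remaining summand $M^*$ vanishes in degree $2n+r$. Hence $U(P)^+$ and $U(P')^+$ are not stably homotopy equivalent, and (ii) follows from Proposition~\ref{prop:invariant}.
\end{proof}

For $p=2$ the nerve of $P$ is homotopy equivalent to $\lR\mathrm{P}^2\times S^1$. So for posets the conclusion of Theorem~\ref{thm:main} holds for all two-dimensional homotopy types and fails in dimension three.

\begin{rmk}
The posets of Theorem~\ref{thm:sharp} are universally derived equivalent in the sense of \cite{Lad}: we have $D(\mathcal A^P)\simeq D(\mathcal A^{P'})$ for every abelian category $\mathcal A$. To see this, represent the equivalence over $\lZ$ and its inverse by bounded complexes of finite sums of representable bimodules. Tensoring with them makes sense for complexes of diagrams in $\mathcal A$ and preserves quasi-isomorphisms. Each of the two composite bimodules maps quasi-isomorphically to the identity bimodule. After fixing the outer variable this map is a chain homotopy equivalence, so it induces quasi-isomorphisms in $\mathcal A$. Thus universal derived equivalence does not imply strong stable equivalence.
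\end{rmk}

\begin{thm}\label{thm:field}
There are finite posets $P$ and $P'$ satisfying \eqref{eq:H} which are derived equivalent over a field $k$ if and only if $k$ has characteristic two.
\end{thm}
\begin{proof}
Let $G$ have order two, and let $L$ be a circle with its connected double covering. Let $I_1=G$, and let $I_2=I_3=I_4$ be a trivial $G$-set with two elements. Thus $r=1$ and $n=2$. By Proposition~\ref{prop:bundle} the space $|P|$ has the homotopy type of a torus, and the same argument applies to $|P'|$. So \eqref{eq:H} holds. In characteristic two the sign characters are trivial, and $P$ and $P'$ are derived equivalent by Proposition~\ref{prop:bundle}.

Suppose that $k$ has another characteristic. The bundle $\xi$ is not orientable, so $\tilde H^5(\Th\xi;k)=0$. The bundle $\xi'$ is trivial, so $\tilde H^5(\Th\xi';k)=k$. Proposition~\ref{prop:thom} gives
\[
H_c^{d+5}(U(P);k)=0\qquad\text{and}\qquad H_c^{d+5}(U(P');k)=k^2.
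\]
By Proposition~\ref{prop:invariant} the two posets are not derived equivalent over $k$.
\end{proof}

Two finer questions are not settled here. The proof of Theorem~\ref{thm:main} uses only the groups $\HH^{n+2}(\lF_pA)$ for which $p$ divides the order of $\pi_n\lS$. Theorem~\ref{thm:sharp} shows that the first of these is needed at each prime, and we do not know whether each of the later ones is. We also do not know whether a single field suffices in Theorem~\ref{thm:quiver} when $B$ is not a poset.

\begin{thebibliography}{DJW21}

\bibitem[Aok23]{Aok} K.~Aoki. Posets for which Verdier duality holds. \emph{Selecta Math. (N.S.)}, 29, 2023.

\bibitem[BGP73]{BGP} I.~N. Bern\v{s}te\u{\i}n, I.~M. Gel$'$fand, and V.~A. Ponomarev. Coxeter functors, and Gabriel's theorem. \emph{Uspehi Mat. Nauk}, 28(2):19--33, 1973.

\bibitem[CB93]{CB} W.~Crawley-Boevey. Exceptional sequences of representations of quivers. In \emph{Representations of algebras (Ottawa, 1992)}, CMS Conf. Proc. 14, pages 117--124, 1993.

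\bibitem[Cis08]{Cis} D.-C. Cisinski. Propri\'et\'es universelles et extensions de Kan d\'eriv\'ees. \emph{Theory Appl. Categ.}, 20:605--649, 2008.

\bibitem[Col18]{Col} I.~Coley. Stabilization of derivators revisited. arXiv:1802.04343, 2018.

\bibitem[CT11]{CT} D.-C. Cisinski and G.~Tabuada. Non-connective $K$-theory via universal invariants. \emph{Compos. Math.}, 147:1281--1320, 2011.

\bibitem[Cur18]{Cur} J.~Curry. Dualities between cellular sheaves and cosheaves. \emph{J. Pure Appl. Algebra}, 222:966--993, 2018.

\bibitem[DJW21]{DJW} T.~Dyckerhoff, G.~Jasso, and T.~Walde. Generalised BGP reflection functors via the Grothendieck construction. \emph{Int. Math. Res. Not.}, 2021. arXiv:1901.06993.

\bibitem[Gro13]{Gro13} M.~Groth. Derivators, pointed derivators and stable derivators. \emph{Algebr. Geom. Topol.}, 13:313--374, 2013.

\bibitem[Gro16]{Gro16} M.~Groth. Revisiting the canonicity of canonical triangulations. arXiv:1602.04846, 2016.

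\bibitem[GS83]{GerSch} M.~Gerstenhaber and S.~D. Schack. Simplicial cohomology is Hochschild cohomology. \emph{J. Pure Appl. Algebra}, 30:143--156, 1983.

\bibitem[G\v{S}16a]{GStree} M.~Groth and J.~\v{S}\v{t}ov\'{\i}\v{c}ek. Tilting theory for trees via stable homotopy theory. \emph{J. Pure Appl. Algebra}, 220:2324--2363, 2016. arXiv:1402.6984.

\bibitem[G\v{S}16b]{GSDynkin} M.~Groth and J.~\v{S}\v{t}ov\'{\i}\v{c}ek. Abstract representation theory of Dynkin quivers of type $A$. \emph{Adv. Math.}, 293:856--941, 2016.

\bibitem[G\v{S}18a]{GSbasic} M.~Groth and J.~\v{S}\v{t}ov\'{\i}\v{c}ek. Tilting theory via stable homotopy theory. \emph{J. Reine Angew. Math.}, 743:29--90, 2018.

\bibitem[G\v{S}18b]{GSacyclic} M.~Groth and J.~\v{S}\v{t}ov\'{\i}\v{c}ek. Abstract tilting theory for quivers and related categories. \emph{Ann. K-Theory}, 3:71--124, 2018.

\bibitem[Hap87]{Hap87} D.~Happel. On the derived category of a finite-dimensional algebra. \emph{Comment. Math. Helv.}, 62:339--389, 1987.

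\bibitem[Hap89]{Hap89} D.~Happel. Hochschild cohomology of finite-dimensional algebras. In Lecture Notes in Math. 1404, pages 108--126. Springer, 1989.

\bibitem[HR82]{HR} D.~Happel and C.~M. Ringel. Tilted algebras. \emph{Trans. Amer. Math. Soc.}, 274:399--443, 1982.

\bibitem[Kal17]{Kal} D.~Kaledin. Spectral sequences for cyclic homology. In \emph{Algebra, geometry, and physics in the 21st century}, Progr. Math. 324. Birkh\"auser, 2017.

\bibitem[Lad07]{Lad} S.~Ladkani. Universal derived equivalences of posets. arXiv:0705.0946, 2007.

\bibitem[LS14]{LS} R.~Lipshitz and S.~Sarkar. A Steenrod square on Khovanov homology. \emph{J. Topol.}, 7:817--848, 2014.

\bibitem[Lur17]{HA} J.~Lurie. \emph{Higher algebra}. Version of September 2017.

\bibitem[Orl03]{Orl} D.~Orlov. Derived categories of coherent sheaves and equivalences between them. \emph{Russian Math. Surveys}, 58:511--591, 2003.

\bibitem[PS16]{PS} K.~Ponto and M.~Shulman. The linearity of traces in monoidal categories and bicategories. \emph{Theory Appl. Categ.}, 31:594--689, 2016.

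\bibitem[Ren09]{Ren} O.~Renaudin. Plongement de certaines th\'eories homotopiques de Quillen dans les d\'erivateurs. \emph{J. Pure Appl. Algebra}, 213:1916--1935, 2009.

\bibitem[Rez26]{Rez} S.~Rezchikov. Noncommutative Cartier formulae. arXiv:2607.05360, 2026.

\bibitem[Ric89]{Ric89} J.~Rickard. Morita theory for derived categories. \emph{J. London Math. Soc. (2)}, 39:436--456, 1989.

\bibitem[Ric91a]{Ric91} J.~Rickard. Derived equivalences as derived functors. \emph{J. London Math. Soc. (2)}, 43:37--48, 1991.

\bibitem[Ric91b]{RicLift} J.~Rickard. Lifting theorems for tilting complexes. \emph{J. Algebra}, 142:383--393, 1991.

\bibitem[Rin94]{Rin} C.~M. Ringel. The braid group action on the set of exceptional sequences of a hereditary Artin algebra. In Contemp. Math. 171, pages 339--352, 1994.

\bibitem[S\'an25]{San} \'A.~S\'anchez. Abstract representation theory via coherent Auslander--Reiten diagrams. arXiv:2511.02731, 2025.

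\bibitem[Ser51]{Ser} J.-P. Serre. Homologie singuli\`ere des espaces fibr\'es. \emph{Ann. of Math. (2)}, 54:425--505, 1951.

\bibitem[SS03]{SS} S.~Schwede and B.~Shipley. Stable model categories are categories of modules. \emph{Topology}, 42:103--153, 2003.

\bibitem[Tho80]{Tho} R.~W. Thomason. Cat as a closed model category. \emph{Cahiers Topologie G\'eom. Diff\'erentielle}, 21:305--324, 1980.

\end{thebibliography}

\end{document}
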